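\documentclass[12pt]{article}
\usepackage[many,breakable]{tcolorbox}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\tcbset{enhanced,breakable,arc=0mm,colframe=white,colback=black!10!white}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hb}{\overline{\mathbf{H}}}
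\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\iQt}{\int_{\Omega_t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}

\begin{document}

\title{Unconditional weak-strong uniqueness and sharp non-uniqueness for the three-dimensional Peterlin viscoelastic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the diffusive Peterlin model in a bounded three-dimensional domain. By the relative energy method we show that a weak solution with Prodi--Serrin velocity and initial conformation tensor in $L^3$ is unique among all dissipative weak solutions. No additional integrability is required of the latter. The exponent $3$ is optimal: for small viscosity and stress diffusion we construct a continuum of unforced solutions with regular velocities, all starting from rest and from the same tensor in weak $L^3$.
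\end{abstract}

\tableofcontents

\section{Introduction}

Dilute polymer solutions are commonly described by coupling the Navier--Stokes equations to an equation for the conformation tensor, which records the average stretch and orientation of the molecules. Peterlin's averaging of the spring law \cite{Pet}, together with center-of-mass diffusion, leads to the system
\begin{tcolorbox}
\begin{equation}\label{model}
\begin{aligned}
\p_t\uu+(\uu\cdot\na)\uu&=\di(\eta\mathrm D\uu)-\na p+\di(c\,\CC),\qquad \di\uu=0,\qquad c=\tr\CC,\\
\p_t\CC+(\uu\cdot\na)\CC&=(\na\uu)\CC+\CC(\na\uu)^\top+\Phi(c)\I-\chi(c)\CC+\e\Delta\CC .
\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent
The unknowns are the velocity $\uu$, with symmetric gradient $\mathrm D\uu$, the pressure $p$ and the conformation tensor $\CC$. The parameters are $\eta,\e>0$ and $a\ge0$, and $\Phi(c)=c+a$, $\chi(c)=c^2+a|c|$. We pose \eqref{model} in a bounded $C^2$ domain $\Omega\subset\R^3$, with
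\begin{equation}\label{bc}
(\uu,\CC)|_{t=0}=(\uu_0,\CC_0),\qquad \uu|_{\p\Omega}=0,\qquad \p_n\CC|_{\p\Omega}=0 .
\end{equation}

Existence and uniqueness in two dimensions were studied in \cite{LMN}, and more general constitutive functions in \cite{LMNR}. In three dimensions Brunk, Lu and Luk\'a\v cov\'a-Medvid'ov\'a \cite{BLL} constructed global dissipative weak solutions of \eqref{model} and proved a conditional weak-strong uniqueness theorem. It states that a weak solution $(\uu,\CC)$ agrees with a solution $(\U,\HH)$ having the same data if
\begin{gather}
\CC\in L^s(L^r),\qquad \tfrac2s+\tfrac3r\le1,\quad 2<s<\infty,\quad 3<r<\infty,\label{oldC}\\
\U\in L^8(L^4)\cap L^4(H^1),\qquad \HH\in L^\infty(L^4)\cap L^4(H^1).\label{oldU}
\end{gather}
Condition \eqref{oldC} is imposed on the \emph{weak} solution and is not provided by the existence theory. It reappears in \cite{BL}, and we know of no later work that removes it. For related models, weak-strong uniqueness was obtained by Agosti, Lasarzik and Rocca \cite{ALR} and by Lu and Pokorn\'y \cite{LP}. For the Navier--Stokes equations the classical condition is that of Prodi and Serrin \cite{Pro,Ser}, and it concerns only one of the two solutions. In magnetohydrodynamics, He and Xin \cite{HX} and Zhou \cite{Zho} showed that this condition on the velocity alone propagates regularity.

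The first aim of this paper is to remove \eqref{oldC} and to replace \eqref{oldU} by the Prodi--Serrin condition on $\U$ together with $\CC_0\in L^3$. It is then natural to ask whether the condition on $\U$ suffices for all data of finite energy, as it does for a Newtonian fluid. Our second aim is to show that it does not. Uniqueness can fail for $\CC_0\in L^{3,\infty}$, even when $\U\equiv0$.

The counterexample follows the program of Jia and \v Sver\'ak \cite{JS}, in which non-uniqueness results from the instability of a self-similar solution. With an external force, such constructions are due to Vishik \cite{Vis} for the Euler equations and to Albritton, Bru\'e and Colombo \cite{ABC,ABC2} for the Navier--Stokes equations. We borrow from these works the idea of perturbing off a fast instability of a steady state, and the final fixed point argument. For the unforced Navier--Stokes equations, Hou, Wang and Yang \cite{HWY} gave a computer-assisted proof of non-uniqueness; see also \cite{HQSZ}. There the velocities necessarily violate the Prodi--Serrin condition. The instability used here is elastic: a fluid at rest whose polymers are stretched radially can lower its energy by wrinkling. It is detected by an explicit calculation, in the spirit of the hydromagnetic energy principle \cite{BFKK}.

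Section 2 collects notation and tools, and Section 3 contains the main results. Sections 4 and 5 prove the energy equality and weak-strong uniqueness. The counterexample occupies Sections 6 to 8.

\section{Preliminaries}

We write $\Omega_t=\Omega\times(0,t)$ and $L^s(L^r)=L^s(0,T;L^r(\Omega))$. The $L^r$ norm is $\|\cdot\|_r$, while $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2$. The closures of $C^\infty_{c,\di}(\Omega)$ in $L^2$ and $H^1$ are $L^2_{\di}(\Omega)$ and $V$. We use $(\na\uu)_{ij}=\p_ju_i$ and put $\nu=\eta/2$, so that $\di(\eta\mathrm D\uu)=\nu\Delta\uu$. Generic constants are denoted by $K$.

The space $\mathbb S$ of symmetric $3\times3$ matrices carries the Frobenius norm. The traces of $\CC,\HH,\GG,\A$ are always denoted by $c,h,g,\alpha$. Note that
\begin{equation}\label{trace}
|\alpha|\le\sqrt3\,|\A|\quad\text{for }\A\in\mathbb S,\qquad\qquad |\A|\le\alpha\quad\text{if }\A\ge0 .
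\end{equation}
The Prodi--Serrin class is
\[
\mathcal S_T=C([0,T];L^3)\ \cup\bigcup_{2/s+3/r=1,\ 3<r\le\infty}L^s(L^r).
\]

\begin{Lemma}\label{form}
If $b\in\mathcal S_T$ and $\delta>0$, there is $m\in L^1(0,T)$ such that $\|b(t)f\|^2\le\delta\|\na f\|^2+m(t)\|f\|^2$ for a.e. $t$ and all $f\in H^1(\Omega)$.
\end{Lemma}
\begin{proof}
For $r>3$ use $\|bf\|\le K\|b\|_r\|f\|^{1-3/r}\|f\|_{H^1}^{3/r}$ and Young's inequality. If $b\in C([0,T];L^3)$, then $\|b(t)1_{\{|b(t)|>k\}}\|_3\to0$ uniformly in $t$ as $k\to\infty$, and we use $H^1\subset L^6$.
\end{proof}

The following chain rule rests on the truncation argument familiar from the theory of renormalized solutions.

\begin{Lemma}\label{chain}
Let $\vv\in L^2(0,T;V)$, $J\in L^2(\Omega_T)$ and $F\in L^{4/3}(\Omega_T)$. Let $f\in C_w([0,T];L^2)\cap L^2(H^1)\cap L^4(\Omega_T)$ take values in a Euclidean space and satisfy
\[
\tfrac{d}{dt}(f,\phi)+((\vv\cdot\na)f,\phi)+(J,\na\phi)=(F,\phi)\qquad\text{for all }\phi\in H^1(\Omega).
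\]
Let $\Psi$ be a $C^1$ function with Lipschitz gradient $\Psi'$. Assume that either {\rm(a)} $|\vv||f|\in L^2(\Omega_T)$, or {\rm(b)} $\Psi=\frac12|\cdot|^2$. Then for all $t\in[0,T]$
\[
\int_\Omega\Psi(f(t))-\int_\Omega\Psi(f(0))=\int_0^t(F,\Psi'(f))-(J,\na[\Psi'(f)]).
\]
\end{Lemma}
\begin{proof}
Let $e^{\delta\Delta}$ be the Neumann heat semigroup and $f_\delta=e^{\delta\Delta}f$. Since $\p_tf\in L^1(0,T;(H^1)^*)$, we have $f_\delta\in W^{1,1}(0,T;L^2)$ and
\[
\int_\Omega\Psi(f_\delta(t))-\int_\Omega\Psi(f_\delta(0))=\int_0^t\langle\p_tf,\phi_\delta\rangle,\qquad \phi_\delta=e^{\delta\Delta}\Psi'(f_\delta).
\]
As $\delta\to0$, $\phi_\delta\to\Psi'(f)$ strongly in $L^4(\Omega_T)$ and weakly in $L^2(H^1)$. This handles all terms except the convective one. In case (a) we write that term as $-\int_0^t(f\otimes\vv,\na\phi_\delta)$. Its limit is $\int_0^t\int_\Omega\vv\cdot\na\Psi(f)=0$.

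In case (b) we may assume that $f$ is scalar. First replace $\Psi$ by $\Psi_k$, where $\Psi_k(0)=0$ and $\Psi_k'(f)=\max(-k,\min(f,k))$. Then $|\phi_\delta|\le k$. As $\vv\cdot\na f\in L^1(\Omega_T)$, the convective term tends to $\iQt\vv\cdot\na\Psi_k(f)=0$. Now let $k\to\infty$ in the remaining terms by dominated convergence.
\end{proof}

Besides local estimates for the heat equation \cite{LSU}, we need maximal $L^2$ regularity.

\begin{Lemma}[\cite{LSU,Soh}]\label{maxreg}
Let $z$ solve the Stokes system with no-slip condition, or the heat equation with Neumann condition, in $\Omega_T$ with $T\le1$, zero initial value and right-hand side $f\in L^2(\Omega_T)$. Then $z\in C([0,T];H^1)$ and $\|z\|_{L^\infty(H^1)}+\|z\|_{L^2(H^2)}\le K\|f\|_{L^2(\Omega_T)}$, with $K$ independent of $T$.
\end{Lemma}

\section{Main results}

We first fix the class of solutions.

\begin{tcolorbox}
\begin{Definition}\label{def}
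A \emph{weak solution} of \eqref{model}, \eqref{bc} is a pair
\[
\uu\in C_w([0,T];L^2_{\di})\cap L^2(0,T;V),\qquad \CC\in C_w([0,T];L^2)\cap L^2(H^1)\cap L^4(\Omega_T),
\]
with $\CC$ symmetric and positive semi-definite a.e., which takes the initial values and satisfies
\begin{align*}
\tfrac d{dt}(\uu,\vv)+((\uu\cdot\na)\uu,\vv)+\nu(\na\uu,\na\vv)&=-(c\,\CC,\na\vv),\\
\tfrac d{dt}(\CC,\DD)+((\uu\cdot\na)\CC,\DD)+\e(\na\CC,\na\DD)&=(2(\na\uu)\CC+\Phi(c)\I-\chi(c)\CC,\DD)
\end{align*}
in $\mathcal D'(0,T)$ for all $\vv\in V$, $\DD\in H^1(\Omega;\mathbb S)$. It is \emph{dissipative} if for a.e. $t$
\begin{equation}\label{energy}
\tfrac12\|\uu(t)\|^2+\tfrac14\|c(t)\|^2+\iQt\nu|\na\uu|^2+\tfrac\e2|\na c|^2+\tfrac12\chi(c)c^2-\tfrac32\Phi(c)c\ \le\ \tfrac12\|\uu_0\|^2+\tfrac14\|c_0\|^2 .
\end{equation}
\end{Definition}
\end{tcolorbox}

By \cite[Theorem 3.2]{BLL}, dissipative weak solutions exist for every $T$ if $\Omega$ is of class $C^{2,\kappa}$ for some $\kappa>0$, $\uu_0\in L^2_{\di}$, and $\CC_0\in L^2$ is positive definite. The property $\CC\ge0$ is a conclusion of that theorem, and we have made it part of the definition. The factor $3$ in \eqref{energy} is $\tr\I$.

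The next identity was obtained in \cite[Theorem 3.6]{BLL} under \eqref{oldC} and for $\CC_0\in W^{1/2,4/3}$. Neither assumption is needed.

\begin{tcolorbox}
\begin{Theorem}[Energy equality]\label{thmE}
Every weak solution satisfies $\CC\in C([0,T];L^2)$ and, for all $t\in[0,T]$,
\[
\tfrac12\|\CC(t)\|^2+\iQt\e|\na\CC|^2+\chi(c)|\CC|^2=\tfrac12\|\CC_0\|^2+\iQt\Phi(c)c+2(\na\uu)\CC:\CC .
\]
\end{Theorem}
\end{tcolorbox}

For two solutions we put $\w=\uu-\U$, $\GG=\CC-\HH$, and define the relative energy and dissipation by
\[
\mathcal E=\tfrac12\|\w\|^2+\tfrac14\|g\|^2+\tfrac\nu{16}\|\GG\|^2,\qquad
\mathcal D=\tfrac\nu2\|\na\w\|^2+\tfrac{\nu\e}8\|\na\GG\|^2+\tfrac\nu{16}\|c\,\GG\|^2 .
\]
This is the functional of \cite{BLL} with a weight on the Frobenius part. An arbitrary weight already appears in \cite{BL}; here it matters that the weight is small compared with the viscosity.

\begin{tcolorbox}
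\begin{Theorem}[Weak-strong uniqueness]\label{thmU}
Let $\eta,\e>0$ and $a\ge0$. Let $(\U,\HH)$ be a weak solution with
\[
\U\in\mathcal S_T,\qquad \HH(0)\in L^3(\Omega).
\]
Then $\HH\in L^\infty(L^3)\cap L^5(\Omega_T)$. There is a constant $K$ such that every dissipative weak solution $(\uu,\CC)$ satisfies
\[
\mathcal E(t)+\int_0^t\mathcal D\le K\mathcal E(0)\qquad\text{for a.e. }t\in(0,T).
\]
In particular, $(\uu,\CC)=(\U,\HH)$ if the initial data agree.
\end{Theorem}
\end{tcolorbox}

The space $L^3$ cannot be replaced by $L^{3,\infty}$, and hence not by any $L^p$ with $p<3$. To state this, let $B$ be a ball centered at the origin with $\overline B\subset\Omega$. Let $\varphi\in C_c^\infty(B;[0,1])$ be radial and equal to $1$ near the origin.

\begin{tcolorbox}
\begin{Theorem}[Non-uniqueness]\label{thmN}
There are absolute constants $M,\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$, $0<\e\le\eta^2$, $a\ge0$ and
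\begin{equation}\label{data}
\uu_0=0,\qquad \CC_0=\I+M\sqrt\e\,\varphi(x)\frac{x\otimes x}{|x|^3}.
\end{equation}
Then for some $T>0$ there are pairwise distinct dissipative weak solutions $(\uu^\vartheta,\CC^\vartheta)$, $\vartheta\in[0,1]$, with these data. They satisfy \eqref{energy} with equality, and
\[
\uu^\vartheta\in C([0,T];V)\cap L^2(H^2).
\]
If $\Omega$ is a ball centered at the origin, then $\uu^\vartheta\equiv0$ if and only if $\vartheta=0$.
\end{Theorem}
\end{tcolorbox}

\begin{Remark}
Condition \eqref{oldU} implies both hypotheses of Theorem \ref{thmU}. The velocities in Theorem~\ref{thmN} lie in every space that makes up $\mathcal S_T$, and also in the velocity class of \eqref{oldU}. The case of a ball shows that no regularity assumption on $\U$ alone can give uniqueness for all finite energy data and all parameters.
\end{Remark}

\section{Energy Equality and Regularity}

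\subsection{Energy equality}
Since $\na\uu\in L^2(\Omega_T)$ and $\CC\in L^4(\Omega_T)$, the stretching and relaxation terms belong to $L^{4/3}(\Omega_T)$. Lemma \ref{chain}(b) with $f=\CC$ gives the identity of Theorem \ref{thmE}. Hence $\|\CC(t)\|$ is continuous, and weak continuity improves to strong continuity. This proves Theorem \ref{thmE}.

With $f=c$ the same lemma gives
\begin{equation}\label{tracebal}
\tfrac14\|c(t)\|^2+\iQt\tfrac\e2|\na c|^2+\tfrac12\chi(c)c^2-\tfrac32\Phi(c)c=\tfrac14\|c_0\|^2+\iQt c\,\CC:\na\uu .
\end{equation}
Therefore \eqref{energy} is equivalent to
\begin{equation}\label{kin}
\tfrac12\|\uu(t)\|^2+\nu\iQt|\na\uu|^2\le\tfrac12\|\uu_0\|^2-\iQt c\,\CC:\na\uu .
\end{equation}
If $\uu\in L^4(\Omega_T)$, then $\p_t\uu\in L^2(0,T;V^*)$, and \eqref{kin} and \eqref{energy} hold with equality.

\subsection{Integrability of the conformation tensor}
Let $(\U,\HH)$ be as in Theorem \ref{thmU}. Lemma \ref{form} with $f=|\U|$ shows that $\U\in L^4(\Omega_T)$. We apply Lemma \ref{chain}(a) to $\HH$ with $\Psi_k(\A)=\int_0^{|\A|}\min(\sigma,k)\sigma\,d\sigma$. Put $\mu=\min(|\HH|,k)$ and $f=\sqrt\mu\,|\HH|$. Then $\Psi_k'(\HH)=\mu\HH$ and
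\[
f^2\le3\Psi_k(\HH)\le|\HH|^3,\qquad \sum_j\p_j\HH:\p_j(\mu\HH)\ge\mu|\na\HH|^2\ge\tfrac49|\na f|^2,\qquad \Phi(h)\mu h\le K(1+f^2).
\]
We have $|\HH||\na\mu|\le\mu|\na\HH|$. Thus, for a.e. $t$, integration by parts and Lemma \ref{form} give
\[
2\int_\Omega\na\U:\mu\HH^2\le K\|\U f\|\,\|\sqrt\mu\,\na\HH\|\le\e\|\sqrt\mu\,\na\HH\|^2+m(t)\|f\|^2,
\]
with $m\in L^1(0,T)$ independent of $k$. Gronwall's lemma yields
\[
\sup_t\int_\Omega\Psi_k(\HH)+\int_{\Omega_T}h^2\mu|\HH|^2\le K(1+\|\HH(0)\|_3^3).
\]
Letting $k\to\infty$ and using $|\HH|\le h$, we obtain $\HH\in L^\infty(L^3)\cap L^5(\Omega_T)$. In particular $h\in\mathcal S_T$.

\section{Relative Energy}

In this section we finish the proof of Theorem \ref{thmU}. Put $z=(\w,\GG)$. All error terms will be bounded by
\[
\mathcal I(t)=\iQt(|\U|+h)|z||\na z|+(1+h^2)|z|^2 .
\]
This integral is finite by Lemma \ref{form}, and its coefficients do not involve $(\uu,\CC)$.

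\subsection{Kinetic and trace energies}
All terms of the momentum equation for $\U$ lie in $L^2(0,T;V^*)$. The same is true for $\uu$, except that $(\uu\cdot\na)\uu\in L^{s'}(L^{r'})$ whenever $2/s+3/r=1$, $3\le r\le\infty$. Hence, after mollification in time as in \cite{Ser}, each equation may be tested with the other velocity. We add \eqref{kin} to the corresponding equality for $\U$ and subtract the resulting identity for $(\uu,\U)$. Since $c\,\CC-h\HH=g\CC+h\GG$, we obtain
\begin{equation}\label{rel1}
\tfrac12\|\w\|^2\Big|_0^t+\nu\iQt|\na\w|^2\le\iQt(\w\cdot\na)\w\cdot\U-(g\CC+h\GG):\na\w\le-\iQt g\CC:\na\w+K\mathcal I .
\end{equation}
The difference of the tensors solves
\begin{equation}\label{Geq}
\begin{aligned}
\p_t\GG+(\uu\cdot\na)\GG-\e\Delta\GG+\chi(c)\GG={}&-(\w\cdot\na)\HH+(\na\w)\CC+\CC(\na\w)^\top\\
&+(\na\U)\GG+\GG(\na\U)^\top+g\I-(c+h+a)g\HH .
\end{aligned}
\end{equation}
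Here $(\w\cdot\na)\HH=\di(\HH\otimes\w)$, and $\HH\otimes\w\in L^2(\Omega_T)$ because $\HH\in L^5(\Omega_T)$ and $\w\in L^{10/3}(\Omega_T)$. The other source terms lie in $L^{4/3}(\Omega_T)$. So Lemma \ref{chain}(b) applies to $\GG$ and to $g$. For $g$ the cubic terms have a favorable sign, and we get
\begin{equation}\label{rel2}
\tfrac14\|g\|^2\Big|_0^t\le\iQt g\CC:\na\w+\tfrac12h\,\w\cdot\na g+g\GG:\na\U+\tfrac32g^2\le\iQt g\CC:\na\w+K\mathcal I .
\end{equation}
In the last step the derivative was moved off $\U$ by integration by parts. The terms containing $\CC$ in \eqref{rel1} and \eqref{rel2} cancel.

\subsection{Frobenius energy}
Treating the terms with $\na\U$ and $(\w\cdot\na)\HH$ in the same way, we find
\[
\tfrac12\|\GG\|^2\Big|_0^t+\iQt\e|\na\GG|^2+c^2|\GG|^2\le\iQt\Big(2(\na\w)\CC:\GG-(c+h+a)g\HH:\GG\Big)+K\mathcal I .
\]
The first term on the right is estimated in \cite{BLL} by means of \eqref{oldC}. Positivity allows us to use the relaxation term instead. By \eqref{trace},
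\begin{align*}
2|(\na\w)\CC:\GG|&\le2c|\GG||\na\w|\le\tfrac14c^2|\GG|^2+4|\na\w|^2,\\
|(c+h+a)g\HH:\GG|&\le\sqrt3(c+h+a)h|\GG|^2\le\tfrac14c^2|\GG|^2+K(1+h^2)|\GG|^2 .
\end{align*}
Consequently
\begin{equation}\label{rel3}
\tfrac12\|\GG\|^2\Big|_0^t+\iQt\e|\na\GG|^2+\tfrac12c^2|\GG|^2\le4\iQt|\na\w|^2+K\mathcal I .
\end{equation}

\subsection{Gronwall argument}
Adding \eqref{rel1}, \eqref{rel2} and $\nu/8$ times \eqref{rel3} gives $\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E(0)+K\mathcal I(t)$. Young's inequality and Lemma \ref{form}, applied to $\U$ and $h$, give $K\mathcal I(t)\le\frac12\int_0^t\mathcal D+\int_0^tm\,\mathcal E$. The function $m\in L^1(0,T)$ does not depend on $(\uu,\CC)$. Gronwall's lemma completes the proof of Theorem \ref{thmU}.

\section{A Stressed Fluid at Rest}

We now begin the proof of Theorem \ref{thmN}. A tensor field is called \emph{equivariant} if $\A(Qx)=Q\A(x)Q^\top$ for all $Q\in O(3)$. For such a field $\di(\alpha\A)$ is radial, so that $\di(\alpha\A)=\na P_\A$ with a radial function $P_\A$. The elastic force is then balanced by the pressure, and with zero velocity \eqref{model} reduces to
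\begin{equation}\label{RD}
\p_t\HH=\e\Delta\HH+(h+a)\I-(h^2+ah)\HH .
\end{equation}

\subsection{The background and its profile}
Let $M>0$ and $d=(|x|^2+t)^{1/2}$. We first solve \eqref{RD} in $\R^3\times(0,1]$ with the datum \eqref{data}. Replace $|x|^{-3}$ by $(|x|^2+n^{-2})^{-3/2}$, solve the scalar equation for $h\ge0$, and then solve \eqref{RD}, which is linear for given $h$. The solution is equivariant. The maximum principle gives $\HH\ge0$ and
\[
h+a\le e^{3t}e^{\e t\Delta}(c_0+a)\le K(1+d^{-1}).
\]
Apply local parabolic estimates on cylinders of size comparable to $\min(d,1)$, either interior or adjacent to $\{t=0,\ x\ne0\}$. They give $|\na^j\HH|\le K_j(1+d^{-1})^{1+j}$ uniformly in $n$. Along a subsequence we obtain an equivariant solution $\widehat\HH\ge0$ with the same bounds, which is smooth in $\R^3\times[0,1]\setminus\{(0,0)\}$.

Let $\HH^*(t)\ge0$ be the spatially constant solution of \eqref{RD} with $\HH^*(0)=\I$. Outside $\overline B$ the fields $\widehat\HH$ and $\HH^*$ have the same initial value. By \eqref{RD}, all their derivatives agree there at $t=0$. Choose a radial $\psi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\overline B$. From now on
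\[
\HH=\psi\widehat\HH+(1-\psi)\HH^*,\qquad \FF=\e\Delta\HH+(h+a)\I-(h^2+ah)\HH-\p_t\HH .
\]
The field $\HH\ge0$ is equivariant and spatially constant near $\p\Omega$, and $\HH(0)=\CC_0$. In $\Omega\times(0,1]$ we have
\begin{equation}\label{Hbounds}
|\na^j\HH|\le K_jd^{-1-j},\qquad |\FF|\le K_jt^j\qquad(j=0,1,2,\dots).
\end{equation}
In particular $\HH\in C([0,1];L^2)\cap L^2(0,1;H^1)\cap L^4(\Omega_1)$.

Put $D_t=\Omega/\sqrt{\e t}$ and $\|\A\|_{W(D)}=\|\A\|_{L^\infty(D)}+\|\na\A\|_{L^3(D)}$. We write $r=|y|$ and $\ee=y/r$.

\begin{Lemma}\label{profile}
There is a smooth equivariant field $\Hb_M\ge0$ on $\R^3$, depending only on $M$, such that $|\na^j\Hb_M|\le K_j(1+r)^{-1-j}$ and
\[
\big\|\sqrt t\,\HH(\sqrt{\e t}\;\cdot\,,t)-\Hb_M\big\|_{W(D_t)}\to0\qquad\text{as }t\to0 .
\]
As $M\to\infty$, $\Hb_M(M\,\cdot)\to\HH_\infty:=(2+r^2)^{-1/2}\,\ee\otimes\ee$ in $L^2_{\rm loc}(\R^3\setminus\{0\})$.
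\end{Lemma}
\begin{proof}
By \eqref{Hbounds}, the fields $\lambda\HH(\lambda\sqrt\e\,y,\lambda^2s)$ converge along subsequences as $\lambda\to0$, smoothly on compact subsets of $\R^3\times[0,1]\setminus\{(0,0)\}$. Each limit $\A\ge0$ satisfies $|\na^j\A|\le K_j(r^2+s)^{-(1+j)/2}$ and
\[
\p_s\A=\Delta\A-\alpha^2\A,\qquad \A(y,0)=Mr^{-1}\ee\otimes\ee\quad(y\ne0).
\]
There is only one such field. Indeed, the difference $f$ of two traces solves $\p_sf-\Delta f+qf=0$ with $q\ge0$. Hence $|f(s)|\le e^{(s-s')\Delta}|f(s')|$ for $0<s'<s$. Since $|f|\le K/r$, the right-hand side tends to zero as $s'\to0$ by dominated convergence. Once the traces agree, the same argument applies to each entry.

Set $\Hb_M=\A(\cdot,1)$. The convergence in $W(D_t)$ follows from the local convergence and the uniform decay given by \eqref{Hbounds}.

The same comparison gives $\alpha\le e^{s\Delta}(M/r)\le M/r$. The field $\A^M(y,s)=\A(My,s)$ therefore solves $\p_s\A^M=M^{-2}\Delta\A^M-(\alpha^M)^2\A^M$, with $|\A^M|\le\alpha^M\le1/r$. The field $\A^\infty=(r^2+2s)^{-1/2}\ee\otimes\ee$ has the same initial value and solves this equation without diffusion. By Kato's inequality,
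\begin{align*}
(\p_s-M^{-2}\Delta)|\alpha^M-\alpha^\infty|&\le M^{-2}|\Delta\alpha^\infty|,\\
(\p_s-M^{-2}\Delta)|\A^M-\A^\infty|&\le M^{-2}|\Delta\A^\infty|+2r^{-2}|\alpha^M-\alpha^\infty|
\end{align*}
for $y\ne0$. Testing with nonnegative functions in $C_c^\infty(\R^3\setminus\{0\})$ shows that both differences are $O(M^{-2})$ in $L^1_{\rm loc}$, uniformly for $s\le1$. They are also locally bounded, which proves the last claim.
\end{proof}

\subsection{A displacement of negative energy}
Let $\dot V\subset L^6$ be the completion of $C^\infty_{c,\di}(\R^3)$ in the norm $\|\na\cdot\|$. Define
\[
\cB_\A\xi=(\na\xi)\A+\A(\na\xi)^\top-(\xi\cdot\na)\A,\qquad \cT_\A\GG=\alpha\GG+g\A,\qquad k_\A(\xi,\vv)=(\cT_\A\cB_\A\xi,\na\vv).
\]
Thus $\cB_\A\xi$ is the first-order change of $\A$ under the displacement $\xi$, and $\cT_\A$ is the linearized stress. Sobolev's inequality gives
\begin{equation}\label{Bbound}
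\|\cB_\A\xi\|_{L^2(D)}\le K\|\A\|_{W(D)}\|\na\xi\|\qquad(\xi\in\dot V)
\end{equation}
with an absolute constant.

A direct calculation gives $\cT_\A\cB_\A\xi=2(\A:\na\xi)\A+\cB_{\mathbf T}\xi$, where $\mathbf T=\alpha\A$. For $\di\xi=0$ we have, with summation over repeated indices,
\[
\p_j(T_{ik}\p_k\xi_j-\xi_k\p_kT_{ij})=-\xi_k\p_k\p_jT_{ij}.
\]
Therefore, if $\A\ge0$ is equivariant,
\begin{equation}\label{kform}
k_\A(\xi,\vv)=\int_{\R^3}b_\A(\na\xi,\na\vv)+(\na^2P_\A)\xi\cdot\vv,\qquad b_\A(E,E')=2(\A:E)(\A:E')+\alpha\,(E\A):E' .
\end{equation}
This holds for test fields supported where $\A$ is smooth. It extends to $\dot V$ if $\A$ obeys the bounds of Lemma \ref{profile}. In particular $k_\A$ is symmetric, and $b_\A$ is symmetric and nonnegative.

\begin{Lemma}\label{negative}
For large $M$ there is $\xi_0\in C^\infty_{c,\di}(\R^3)$ with $k_{\Hb_M}(\xi_0,\xi_0)<0$.
\end{Lemma}
\begin{proof}
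Consider first $\A=\HH_\infty$. Then $\alpha^2=(2+r^2)^{-1}$, and $P=P_\A$ satisfies
\[
P'=\frac{(r^2\alpha^2)'}{r^2}=\frac4{r(2+r^2)^2},\qquad P''<0 .
\]
With $\xi_r=\xi\cdot\ee$ and $\xi_\perp=\xi-\xi_r\ee$, formula \eqref{kform} reads
\[
k_{\HH_\infty}(\xi,\xi)=\int_{\R^3}3\alpha^2(\p_r\xi_r)^2+P''\xi_r^2+\alpha^2|\p_r\xi_\perp|^2+\frac{P'}r|\xi_\perp|^2 .
\]
Let $Y_l$ be a real spherical harmonic of degree $l\ge1$, normalized in $L^2(S^2)$. For $f\in C_c^\infty(0,\infty)$ the field
\[
\xi=f(r)Y_l\,\ee+\frac{rf'+2f}{l(l+1)}\na_{S^2}Y_l
\]
is divergence free. Since $\int_{S^2}|\na_{S^2}Y_l|^2=l(l+1)$, we have for fixed $f$
\[
k_{\HH_\infty}(\xi,\xi)=\int_0^\infty\frac{3r^2}{2+r^2}(f')^2\,dr+\int_0^\infty r^2P''f^2\,dr+O(l^{-2}).
\]
Take $f=1$ on $[2/n,n]$, supported in $[1/n,2n]$, with $|f'|\le2n$ on $[1/n,2/n]$ and $|f'|\le2/n$ on $[n,2n]$. The first integral is $O(1/n)$, and the second is at most $\int_1^2r^2P''\,dr<0$. Choosing first $n$ and then $l$ large, we get $k_{\HH_\infty}(\xi,\xi)<0$.

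Fix this $\xi$. Integrating by parts in the term $(\xi\cdot\na)\mathbf T$ shows that $k_\A(\xi,\xi)$ is continuous with respect to $\A\in L^2(\operatorname{supp}\xi)$. For $\xi_0=\xi(\cdot/M)$ we have $k_{\Hb_M}(\xi_0,\xi_0)=Mk_{\Hb_M(M\cdot)}(\xi,\xi)$, and the claim follows from Lemma \ref{profile}.
\end{proof}

We fix such an $M$ and write $\Hb=\Hb_M$.

\section{Linear Instability}

The linearization of \eqref{model} at $(0,\HH)$ is
\begin{equation}\label{lin}
\p_t\w=\nu\Delta\w-\na p+\di\cT_\HH\GG,\qquad\di\w=0,\qquad \p_t\GG=\e\Delta\GG+\cB_\HH\w+\mathcal V\GG,
\end{equation}
with the boundary conditions \eqref{bc} and $\mathcal V\GG=g\I-(h^2+ah)\GG-(2h+a)g\HH$. For a domain $D$ let $X(D)=L^2_{\di}(D)\times L^2(D;\mathbb S)$. Extension by zero makes it a subspace of $X=X(\R^3)$. The coefficients of \eqref{lin} are smooth for $t>0$, so there are solution operators $\cU(t,\tau)$ on $X(\Omega)$ for $0<\tau\le t\le1$. The goal of this section is the following result.

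\begin{Proposition}\label{growth}
There is an absolute constant $\eta_0>0$ such that, under the assumptions of Theorem~\ref{thmN}, there exist $\beta>2$, $t_0\in(0,1)$, $K>0$ and a solution $Z$ of \eqref{lin} on $(0,t_0]$ with
\[
\|\cU(t,\tau)\|\le K(t/\tau)^{3\beta/2},\qquad K^{-1}t^{3\beta/2}\le\|Z(t)\|\le Kt^\beta\qquad(0<\tau\le t\le t_0).
\]
\end{Proposition}

\subsection{Rescaling and the limit problem}
For fixed $\tau>0$ substitute
\[
x=\sqrt{\e\tau}\,y,\qquad t=\tau(1+\nu s),\qquad \w=\sqrt\varrho\,\vv,\qquad \varrho=\e/\nu^2\in(0,4].
\]
Then \eqref{lin} becomes
\begin{equation}\label{resc}
\varrho\,\p_s\vv=\Delta\vv-\na q+\di\cT_\A\GG,\qquad\di\vv=0,\qquad \p_s\GG=\nu\Delta\GG+\cB_\A\vv+\mathcal R\GG
\end{equation}
in $D=D_\tau$, with $\A=\sqrt\tau\,\HH$ and $\mathcal R=\nu\tau\mathcal V$. The state $z=(\sqrt\varrho\,\vv,\GG)$ satisfies
\begin{equation}\label{linen}
\begin{gathered}
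\tfrac12\tfrac d{ds}\|z\|^2+\nu\|\na\GG\|_{L^2(D)}^2+\mathcal Q_\A(\vv,\GG)=(\mathcal R\GG,\GG),\\
\mathcal Q_\A(\vv,\GG):=\|\na\vv\|^2+(\cT_\A\GG,\na\vv)-(\cB_\A\vv,\GG)\ge\tfrac12\|\na\vv\|^2-\omega\|\GG\|^2 .
\end{gathered}
\end{equation}
By \eqref{Bbound}, $\omega$ depends only on $\|\A\|_{W(D)}$. On a fixed interval $(0,L)$ this bounds $z$ in $L^\infty(X)$, $\vv$ in $L^2(\dot V)$ and $\sqrt\nu\,\na\GG$ in $L^2(D\times(0,L))$ by a multiple of $\|z(0)\|$. The constant depends only on $L$ and on bounds for $\|\A\|_{W(D)}$ and $\|\mathcal R\|_\infty$.

For $\varrho\in[0,4]$, the \emph{limit problem} is \eqref{resc} with
\[
D=\R^3,\qquad \A=\Hb,\qquad\nu=0,\qquad\mathcal R=0 .
\]
If $\varrho>0$, it is well posed in $X_\varrho:=X$ by Lions' theorem, since the form $\mathcal Q_{\Hb}$ is bounded and coercive up to a shift on $H^1_{\di}\times L^2$. If $\varrho=0$, the first equation determines $\vv\in\dot V$ as a bounded linear function of $\GG$, and we obtain a linear ODE in $X_0:=\{0\}\times L^2$. In that case the first component of the initial value is ignored, and terms with a factor $\varrho$ are omitted. In both cases we obtain bounded solution operators $S(s)$ on $X$, $s>0$. They have the semigroup property and vanish on $X_\varrho^\perp$.

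\begin{Lemma}\label{radius}
The spectral radius $\mathfrak r$ of $S(1)$ is larger than $1$.
\end{Lemma}
\begin{proof}
Let $k^\sigma(\xi,\phi)=k_{\Hb}(\xi,\phi)+\sigma(\na\xi,\na\phi)+\varrho\sigma^2(\xi,\phi)$. By Lemma \ref{negative} there is $\sigma>0$ with $k^\sigma(\xi_0,\xi_0)<0$. Solve the limit problem with initial state $(\sqrt\varrho\,\sigma\xi_0,\cB_{\Hb}\xi_0)$, and put $\xi=\xi_0+\int_0^s\vv$. Then $\GG=\cB_{\Hb}\xi$, and $\zeta=e^{-\sigma s}\xi$ satisfies
\[
\varrho\langle\zeta''+2\sigma\zeta',\phi\rangle+(\na\zeta',\na\phi)+k^\sigma(\zeta,\phi)=0,\qquad \varrho\,\zeta'(0)=0,
\]
for all solenoidal test fields $\phi$. Take $\phi=\zeta'$. The symmetry of $k^\sigma$ gives $k_{\Hb}(\zeta,\zeta)\le k^\sigma(\xi_0,\xi_0)<0$ for all $s$. As $k_{\Hb}$ is bounded on $\dot V$, it follows that $\|\na\xi(s)\|\ge K^{-1}e^{\sigma s}$. On the other hand, \eqref{linen} gives $\|\na\xi(n)\|\le K\sum_{j=0}^{n-1}\|S(1)^j\|$ for integers $n\ge1$. Hence $\mathfrak r\ge e^\sigma$.
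\end{proof}

\subsection{Passage to the limit}
The limit is singular, and we do not claim that the solution operators converge in norm. It will be enough that the error grows only linearly in time.

\begin{Lemma}\label{close}
There is $K_*$, depending only on $\Hb$, such that the following holds for all $\varrho\in[0,4]$ and $L\ge1$. Consider problems \eqref{resc} with $0<\varrho_n\to\varrho$ and $0<\nu_n\to0$, in bounded domains $D_n$ which eventually contain every ball. Assume that
\[
\sup_{0\le s\le L}\big(\|\A_n(s)-\Hb\|_{W(D_n)}+\|\mathcal R_n(s)\|_\infty\big)\to0 .
\]
Then their solution operators $S_n$ from time $0$ to time $L$ satisfy
\[
\limsup_{n\to\infty}\|S_n-S(L)\|_{X(D_n)\to X}\le K_*L .
\]
Moreover, the distance $\|S(L)\|_{\rm ess}$ from $S(L)$ to the compact operators is at most $K_*L$.
\end{Lemma}
\begin{proof}
\emph{Step 1: weak convergence.} Let $z_n^0\in X(D_n)$ converge weakly to $z^0$, and let $z_n=(\sqrt{\varrho_n}\vv_n,\GG_n)$ be the corresponding solutions. By \eqref{linen} we can pass to the limit against compactly supported test functions. Thus $(\vv_n,\GG_n)$ converges weakly in $L^2(0,L;\dot V\times L^2)$ to the solution of the limit problem with initial value $z^0$. Also $(z_n(L),\phi)\to(S(L)z^0,\phi)$ for every $\phi\in X_\varrho$.

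\emph{Step 2: if $z_n^0\to z^0\in X_\varrho$ strongly, then $S_nz_n^0\to S(L)z^0$ strongly.} By \eqref{linen},
\[
\tfrac12e^{-2\omega L}\|z_n(L)\|^2+\int_0^Le^{-2\omega s}\Big(\mathcal Q_{\Hb}(\vv_n,\GG_n)+\omega\|\GG_n\|^2+\omega\varrho_n\|\vv_n\|^2\Big)ds\le\tfrac12\|z^0\|^2+o(1).
\]
The limit solution satisfies the corresponding equality. The quadratic form $\mathcal Q_{\Hb}+\omega\|\GG\|^2$ is nonnegative, so the integral is weakly lower semicontinuous. Hence $\limsup\|z_n(L)\|\le\|S(L)z^0\|$. Step 1 with $\phi=S(L)z^0$ gives the claim.

\emph{Step 3: if $\limsup\|z_n^0\|\le1$ and $z^0\in X_\varrho^\perp$, then $\limsup\|S_nz_n^0\|\le KL$, with $K$ depending only on $\Hb$.} By Step 1, $\vv_n\rightharpoonup0$ in $L^2(0,L;\dot V)$. Fix $\delta\in(0,1)$. Multiplying $\Hb$ by a radial cutoff, we obtain a compactly supported equivariant $\At\ge0$ with $\|\At-\Hb\|_{W(\R^3)}\le\delta$. We write $\delta_n$ for nonnegative quantities whose upper limit is at most $K_L\delta$, with $K_L$ independent of $\delta$.

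Let $\xi_n$ solve $\p_s\xi_n=\nu_n\Delta\xi_n+\vv_n$ in $\R^3$ with $\xi_n(0)=0$. Then $\di\xi_n=0$ and
\begin{equation}\label{xi}
\|\na\xi_n(s)\|\le\int_0^L\|\na\vv_n\|,\qquad \nu_n\int_0^L\|\na^2\xi_n\|^2\le K_L .
\end{equation}
By Duhamel's formula $\xi_n(s)\rightharpoonup0$ in $\dot V$ for each $s$. Rellich's theorem gives $\xi_n\to0$ in $L^2(0,L;L^2_{\rm loc})$.

For large $n$ the field $\EE_n=\GG_n-\cB_{\At}\xi_n$ satisfies the Neumann condition on $\p D_n$, and
\[
\p_s\EE_n-\nu_n\Delta\EE_n=\cB_{\A_n-\At}\vv_n+\mathcal R_n\GG_n+\nu_n[\Delta,\cB_{\At}]\xi_n,\qquad \EE_n(0)=\GG_n(0).
\]
The commutator is of second order and has compactly supported coefficients. By \eqref{xi}, the last term is $O(\sqrt{\nu_n})$ in $L^2(0,L;L^2)$. Hence $\sup_s\|\EE_n(s)\|\le1+\delta_n$. Testing the first equation of \eqref{resc} with $\vv_n$, we get
\begin{equation}\label{ven}
\tfrac12\varrho_n\|\vv_n(L)\|^2+\int_0^L\|\na\vv_n\|^2+\int_0^Lk_{\At}(\xi_n,\vv_n)\le\tfrac12+K\int_0^L\|\EE_n\|\|\na\vv_n\|+\delta_n .
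\end{equation}
We evaluate the third term by \eqref{kform}. The part with $\na^2P_{\At}$ tends to zero, by the local convergence of $\xi_n$. In the part with $b=b_{\At}$ we insert $\vv_n=\p_s\xi_n-\nu_n\Delta\xi_n$ and obtain
\[
\tfrac12\int_{\R^3}b(\na\xi_n,\na\xi_n)\Big|_{s=L}+\nu_n\sum_j\int_0^L\!\!\int_{\R^3}b(\p_j\na\xi_n,\p_j\na\xi_n)+(\p_jb)(\na\xi_n,\p_j\na\xi_n).
\]
The first two terms are nonnegative and the last is $O(\sqrt{\nu_n})$. So \eqref{ven}, \eqref{Bbound} and \eqref{xi} give
\[
\varrho_n\|\vv_n(L)\|^2+\int_0^L\|\na\vv_n\|^2\le KL+\delta_n,\qquad
\|\GG_n(L)\|\le\|\EE_n(L)\|+K\int_0^L\|\na\vv_n\|\le KL+\delta_n .
\]
Letting $\delta\to0$ proves the claim. The same argument, with $\nu_n=0$, applies to the limit problem itself and gives $\limsup\|S(L)z_n^0\|\le KL$ for any such sequence in $X$.

\emph{Step 4: conclusion.} Let $z_n^0\in X(D_n)$ be unit vectors. After passing to a subsequence, $z_n^0\rightharpoonup z^0$. Let $z'$ be the orthogonal projection of $z^0$ onto $X_\varrho$, and choose $z_n'\in X(D_n)$ with $z_n'\to z'$. Then $\|z_n^0-z_n'\|^2\to1-\|z'\|^2$. Apply Step 2 to $z_n'$ and Step 3 to $z_n^0-z_n'$. This gives $\limsup\|(S_n-S(L))z_n^0\|\le2KL$, which is the first assertion.

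For the second, let $\Pi_n$ be orthogonal projections of finite rank increasing to the identity. Any sequence of unit vectors $z_n^0\in\ker\Pi_n$ is weakly null. Hence $\limsup\|S(L)(1-\Pi_n)\|\le KL$ by Step 3.
\end{proof}

\subsection{Proof of Proposition \ref{growth}}
Fix $\varrho\in[0,4]$. By compactness of this interval, it suffices to find $\delta=\delta(\varrho)>0$ such that the conclusion holds whenever $\nu<\delta$ and $|\e/\nu^2-\varrho|<\delta$.

\emph{Step 1: spectral splitting.} By Lemma \ref{close}, the essential spectral radius $\lim_{L\to\infty}\|S(L)\|_{\rm ess}^{1/L}$ of $S(1)$ is at most $1$. Since $\mathfrak r>1$, the spectrum of modulus $\mathfrak r$ consists of finitely many isolated eigenvalues of finite multiplicity. Let $\Pi\ne0$ be the associated Riesz projection, which is real and of finite rank, and let $\Pi'=1-\Pi$.

Choose $\mathfrak r_0\in(\mathfrak r^{3/4},\mathfrak r)$ larger than the spectral radius of $S(1)\Pi'$. Fix an integer $L$ so large that $\Lambda=\mathfrak r_0^L$ satisfies, for all $z\in X$,
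\begin{equation}\label{split}
\begin{gathered}
\|S(L)\Pi z\|\ge2\Lambda\|\Pi z\|,\qquad\|S(L)\Pi'z\|\le\tfrac12\Lambda\|\Pi'z\|,\\
\|S(L)\|\le\tfrac12\Lambda^{3/2},\qquad 4K_*L\,(\|\Pi\|+\|\Pi'\|)\le\tfrac14\Lambda .
\end{gathered}
\end{equation}

\emph{Step 2: comparison with the true evolution.} The maps $J_\tau z=(\e\tau)^{3/4}z(\sqrt{\e\tau}\,\cdot)$ are isometries of $X(\Omega)$ onto $X(D_\tau)$. Put $\theta=1+\nu L$ and $\Sigma_\tau=J_{\theta\tau}\cU(\theta\tau,\tau)J_\tau^{-1}$. We claim that, if $\delta$ is small, then for every choice of $\nu,\e,a,\Omega,\varphi$ as above there is $t_0>0$ with
\begin{equation}\label{Sigma}
\|\Sigma_\tau-S(L)\|_{X(D_\tau)\to X}\le4K_*L\qquad(0<\tau\le t_0).
\end{equation}
Otherwise there is a sequence of such choices, with $\nu_n\to0$ and $\e_n/\nu_n^2\to\varrho$, for each of which the inequality fails at arbitrarily small times.

Choose such a time $\tau_n$ so small that $D_{\tau_n}\supset\{|y|<n\}$ and, for $0\le s\le L$ and $\lambda=\sqrt{1+\nu_ns}$,
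\[
\|\A_n(s)-\lambda^{-1}\Hb(\cdot/\lambda)\|_{W(D_{\tau_n})}\le1/n,\qquad \|\mathcal R_n(s)\|_\infty\le K\nu_n(1+\|\Hb\|_\infty^2),
\]
with an absolute $K$. This is possible by Lemma \ref{profile}, because $|\mathcal V|\le K(1+a^2+h^2)$. Since $\lambda^{-1}\Hb(\cdot/\lambda)\to\Hb$ in $W(\R^3)$ as $\lambda\to1$, Lemma \ref{close} applies.

We have $\Sigma_{\tau_n}=\mathcal J_nS_n$, where the $\mathcal J_n$ are unitary dilations of $X$ converging strongly to the identity. Hence $\limsup\|(\mathcal J_n-1)S(L)\|\le2\|S(L)\|_{\rm ess}$. It follows that $\limsup\|\Sigma_{\tau_n}-S(L)\|\le3K_*L$, a contradiction.

\emph{Step 3: an invariant cone.} Define $\beta$ by $\theta^\beta=\Lambda$, and decrease $\delta$ so that $\beta>2$. By \eqref{split} and \eqref{Sigma}, $\|\cU(\theta\tau,\tau)\|\le\Lambda^{3/2}$. By \eqref{linen}, $\|\cU(t,\tau)\|\le K$ for $\tau\le t\le\theta\tau$. Iteration gives the asserted bound on $\cU$.

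Let $\mathcal K=\{z\in X:\|\Pi'z\|\le\|\Pi z\|\}$. For $z\in\mathcal K\cap X(D_\tau)$ we have $\|z\|\le2\|\Pi z\|$, so \eqref{split} and \eqref{Sigma} give
\begin{equation}\label{cone}
\|\Pi'\Sigma_\tau z\|\le\Lambda\|\Pi z\|\le\|\Pi\Sigma_\tau z\| .
\end{equation}
The cone $\mathcal K$ has interior points. It therefore contains some $\phi\ne0$ which belongs to $X(D_\tau)$ for all small $\tau$.

Put $t_j=\theta^{-j}t_0$. For large $n$ let $Z_n$ be a multiple of $\cU(\cdot,t_n)J_{t_n}^{-1}\phi$ with $\|\Pi J_{t_0}Z_n(t_0)\|=1$. By \eqref{cone} this normalization is possible, and $\|Z_n(t_j)\|\le2\Lambda^{-j}$ for $j\le n$. Along a diagonal subsequence $Z_n(t_j)$ converges weakly for each $j$. The limits define a solution $Z$ on $(0,t_0]$ with $\|Z(t)\|\le Kt^\beta$. Since $\Pi$ has finite rank, $Z(t_0)\ne0$. The lower bound now follows from $Z(t_0)=\cU(t_0,t)Z(t)$. \qed

\section{Non-Uniqueness}

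\subsection{Fixed point argument}
For the moment replace $\chi(c)$ in \eqref{model} by $c^2+ac$. We look for a solution $(\uu,\CC)=(0,\HH)+z$ with $z=(\w,\GG)$. Since $\di(h\HH)$ is a gradient, $z$ has to solve \eqref{lin} with the source term $\mathcal N(z)+(0,\FF)$, where
\[
\mathcal N(z)=\Big(\mathbb P\big[\di(g\GG)-(\w\cdot\na)\w\big],\ \ \cB_\GG\w-g^2\HH-(2h+a)g\GG-g^2\GG\Big)
\]
and $\mathbb P$ is the Leray projection. Put
\[
[z]_t=\|z\|_{L^\infty(0,t;H^1)}+\|z\|_{L^2(0,t;H^2)},\qquad\gamma=3\beta/2 .
\]
The quantity $[z]_t$ controls $z$ in $L^\infty(0,t;L^6)$ and $\na z$ in $L^2(0,t;L^3)$. Also $\HH\in L^2(0,1;L^6)$. For $[z]_t,[z']_t\le1$, H\"older's inequality therefore gives
\begin{equation}\label{nonlin}
\|\mathcal N(z)-\mathcal N(z')\|_{L^2(\Omega_t)}\le K([z]_t+[z']_t)[z-z']_t .
\end{equation}

By \eqref{Hbounds}, the lower order terms in \eqref{lin} are bounded by $K(t^{-1/2}|\na z|+t^{-1}|z|)$. Let $z$ solve \eqref{lin} with a source $f$. The energy estimate on $(t/4,t)$, followed by Lemma \ref{maxreg} with a cutoff in time, yields
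\begin{equation}\label{smooth}
\|z\|_{L^\infty(t/2,t;H^1)}+\|z\|_{L^2(t/2,t;H^2)}\le K\big(t^{-1/2}\|z\|_{L^\infty(t/4,t;L^2)}+\|f\|_{L^2(t/4,t;L^2)}\big).
\end{equation}
Summing over dyadic intervals, we get $[Z]_t\le Kt^{\beta-1/2}$.

Next let $T\le t_0$ and $(\mathcal Gf)(t)=\int_0^t\cU(t,\tau)f(\tau)\,d\tau$. If $\|f\|_{L^2(\Omega_t)}\le t^\gamma$ for all $t\le T$, then Proposition \ref{growth} and \eqref{smooth} give
\begin{equation}\label{duh}
\|\mathcal Gf(t)\|\le K\sum_{j\ge0}2^{j\gamma}(2^{-j}t)^{\gamma+1/2}\le Kt^{\gamma+1/2},\qquad[\mathcal Gf]_t\le Kt^\gamma,
\end{equation}
with $K$ independent of $T$.

For $\vartheta\in[0,1]$ consider the map
\[
Y\longmapsto\mathcal G\big(\mathcal N(\vartheta Z+Y)+(0,\FF)\big)
\]
on the set of $Y\in C([0,T];V\times H^1(\Omega;\mathbb S))\cap L^2(H^2)$ whose norm $\sup_{0<t\le T}t^{-\gamma}[Y]_t$ is at most $1$. On this set $[\vartheta Z+Y]_t\le Kt^{\beta-1/2}$. By \eqref{nonlin} and \eqref{Hbounds}, the source is bounded in $L^2(\Omega_t)$ by
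\[
Kt^{2\beta-1}\le KT^{\beta/2-1}t^\gamma .
\]
By \eqref{nonlin} and \eqref{duh}, the Lipschitz constant of the map is at most $KT^{\beta-1/2}$. Since $\beta>2$, the map is a contraction of this set for some small $T$ independent of $\vartheta$.

Let $Y^\vartheta$ be the fixed point, $z^\vartheta=\vartheta Z+Y^\vartheta$ and $(\uu^\vartheta,\CC^\vartheta)=(0,\HH)+z^\vartheta$. Then $z^\vartheta\in C([0,T];H^1)\cap L^2(H^2)$ and $z^\vartheta(0)=0$. Thus the pair has the regularity of Definition \ref{def}, takes the data \eqref{data}, and solves the modified system. By Proposition \ref{growth} and \eqref{duh},
\[
\|z^\vartheta(t)-z^{\vartheta'}(t)\|\ge K^{-1}|\vartheta-\vartheta'|\,t^\gamma-Kt^{\gamma+1/2},
\]
which is positive for $\vartheta\ne\vartheta'$ and small $t>0$. So the solutions are pairwise distinct.

\subsection{Positivity, energy equality and symmetry}
We omit the index $\vartheta$. Let $\CC_-$ be the projection of $\CC$ onto the convex cone of negative semi-definite matrices. It is the gradient of $\Psi(\CC)=\frac12|\CC_-|^2$, and $\CC\CC_-=\CC_-^2$. As a projection onto a convex set, it satisfies $\p_j\CC:\p_j\CC_-\ge|\p_j\CC_-|^2$. Since $\tr\CC_-\le\min(c,0)$, we have
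\[
(c+a)\tr\CC_-\le3|\CC_-|^2,\qquad-(c^2+ac)|\CC_-|^2\le\tfrac14a^2|\CC_-|^2 .
\]
Because $\uu\in L^\infty(0,T;V)\subset L^4(\Omega_T)$, Lemma \ref{chain}(a) applies. With $\CC_0\ge0$ it gives
\[
\tfrac12\|\CC_-(t)\|^2+\e\int_0^t\|\na\CC_-\|^2\le\int_0^t\Big(2\|\na\uu\|\|\CC_-\|_4^2+K\|\CC_-\|^2\Big)\le\int_0^t\Big(\e\|\na\CC_-\|^2+K\|\CC_-\|^2\Big).
\]
Hence $\CC\ge0$. In particular $\chi(c)=c^2+ac$, and $(\uu,\CC)$ is a weak solution of \eqref{model}. By the observation after \eqref{kin}, it satisfies \eqref{energy} with equality.

Finally, let $\Omega$ be a ball centered at the origin. For $\vartheta=0$ the contraction commutes with the action of $O(3)$, so its fixed point is invariant. The velocity is then a radial field in $V$. Its flux through every sphere centered at the origin vanishes, so it is zero.

Conversely, two weak solutions with zero velocity and equal data coincide. Indeed, \eqref{Geq} and Lemma \ref{chain}(b) give $\frac14\|g(t)\|^2\le\frac32\int_0^t\|g\|^2$. Hence $g=0$, and then \eqref{Geq} gives $\GG=0$. Therefore $\uu^\vartheta\not\equiv0$ for $\vartheta>0$. This completes the proof of Theorem \ref{thmN}.

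\section{Conclusion}
Weak-strong uniqueness for the three-dimensional Peterlin model holds in the whole class of dissipative weak solutions. The reference solution needs only a Prodi--Serrin velocity and an initial conformation tensor in $L^3$, see Theorem \ref{thmU}. The latter assumption is optimal in the Lebesgue scale. With an initial tensor in $L^{3,\infty}$, an unforced fluid in a ball may either remain at rest or start to move, see Theorem \ref{thmN}.

Two questions are not settled here. The counterexample requires $\eta$ small and $\e\le\eta^2$, and we do not know whether $\CC_0\in L^3$ can be dispensed with for other parameters. At the endpoint $r=3$ we assume $\U\in C([0,T];L^3)$, and we do not know whether $\U\in L^\infty(L^3)$ suffices. See \cite{Wan} for the related regularity question in magnetohydrodynamics.

\end{document}
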